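\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\la}{\mathfrak{a}}
\newcommand{\lb}{\mathfrak{b}}
\newcommand{\lw}{\mathfrak{w}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hh}{\hat h}
\newcommand{\sm}{V^{\rm sm}}
\newcommand{\vo}{V^{\circ}}
\newcommand{\Tan}{{\rm Tan}}
\newcommand{\End}{{\rm End}}
\newcommand{\codim}{{\rm codim}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{D}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[The tangential Zilber--Pink problem]
{A functorial height bound and the tangential Zilber--Pink problem in an abelian variety}
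\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subvariety $V$ of an abelian variety is tangent to a coset at a common point if their tangent spaces do not span the ambient one. Unlikely intersections are the tangencies forced by dimension. We treat tangencies with subgroups of every dimension. Suppose that $V$ is smooth and tangent to no coset along a curve, as is a general complete intersection of large degree. We prove that, outside one finite set, $V$ is transversal to all algebraic subgroups and to all their translates by a group of finite rank. For arbitrary $V$, the tangencies are discrete away from the singular points and from such curves.
\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, varieties and points are defined over $\Qb\subset\C$. We consider an abelian variety $A$ of dimension $g$, a symmetric ample line bundle $\cL$ on $A$, and the corresponding degree and N\'eron--Tate height $\hh$. The Lie algebras of $A,B,W$ are written $\la,\lb,\lw$, and all tangent spaces of $A$ are identified with $\la$. A coset is a translate of an abelian subvariety. Throughout, $V\subset A$ is an irreducible subvariety of dimension $d\ge1$, with smooth locus $\sm$.

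\medskip
Starting with Bombieri, Masser and Zannier \cite{BMZ}, much work has been devoted to the way in which $V$ meets all algebraic subgroups at once.

\medskip
Zilber--Pink Conjecture: {\it If $V$ lies in no proper algebraic subgroup, then its intersections with the algebraic subgroups of codimension $>d$ have a non-dense union in $V$.}

\medskip
One says that $V$ is \emph{non-degenerate} if, for every abelian subvariety $B$, the map $V\to A/B$ is dominant or generically finite onto its image. For such $V$ the conjecture is due to Habegger and Pila \cite{HP}, after work of R\'emond \cite{Rem}, Habegger \cite{Hab} and Viada \cite{V1}. A proof of the general case appears in a recent preprint of OpenAI \cite{OAI}; see also Barroero, Dill and K\"uhne \cite{BDK}.

Each subgroup defines a degenerate polarization on $A$, so these results need height estimates which are uniform in the polarization. This need led Viada \cite{V2} to her functorial bound for the essential minimum. Here we use a functorial estimate of another kind to go beyond the conjecture. The conjecture concerns only the dimension of the intersections, and we ask whether they are also transversal.

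\medskip
Tangency: {\it $V$ is tangent to a coset $B+a$ at a point $x\in\sm\cap(B+a)$ if $T_xV+\lb\neq\la$.}

\medskip
For a subgroup $\Gamma\subset A(\Qb)$, let $\Tan(V,\Gamma)$ be the set of points at which $V$ is tangent to a component of some $H+\gamma$, where $H$ is an algebraic subgroup and $\gamma\in\Gamma$. At the other points of $\sm$, every scheme $V\cap(H+\gamma)$ is smooth of dimension $d-\codim H$.

\begin{con}\label{conj}
If $V$ lies in no proper algebraic subgroup, then $\Tan(V,0)$ is not dense in $V$.
\end{con}

The tangential problem was raised by March\'e and Maurin \cite{MM}, who solved it for curves in $\mathbb{G}_m^2$. Amoroso, Sombra and Zannier \cite{ASZ} studied multiple roots of sparse polynomials, that is, tangencies with subtori of dimension one. For split semiabelian varieties see Ballini, Capuano and Ottolini \cite{BCO}.

Our concern is the range $\codim H<d$. There $V\cap H$ has positive dimension, so it contains points of arbitrarily large height, and the bounded height theorem of \cite{Hab} does not apply. Moreover, the tangencies with the cosets of $B$ lie on the \emph{polar variety}
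$$P(\lb)=\{x\in\sm\ :\ T_xV+\lb\ne\la\},$$
which moves with $B$. Thus they are not presented as unlikely intersections of a fixed variety.

We call an irreducible complex curve $C\subset V$ \emph{tangential} if it meets $\sm$ and $V$ is tangent to one coset at all points of $C\cap\sm$. Let $\vo$ be the complement in $\sm$ of all tangential curves. It is Zariski open, and it is non-empty exactly when $V$ is non-degenerate (Proposition \ref{open}). A set $\Omega\subset\vo(\C)$ is \emph{admissible} if it is compact, or if $\Omega=\vo(\C)$ and $V\setminus\vo$ is finite.

Let $\hh_B$ be the height defined by the polarization which $\cL$ induces on $A/B$, and let $h(\lb)$ be the height of the subspace $\lb$. We have $h(\lb)\le g\log\deg B+O(1)$. Our first result bounds $\hh_B$ from below on the polar variety, uniformly in $B$.

\begin{thm}\label{height}
Let $\Omega$ be admissible. There is $c>0$ such that, for every abelian subvariety $B$ and every algebraic point $x\in\Omega\cap P(\lb)$,
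$$\hh_B(x)\ \ge\ c\,\hh(x)-h(\lb)-1.$$
If only the $B$ of codimension one are considered, one may take $\Omega=\vo(\C)$ for any $V$.
\end{thm}

Our main result puts no restriction on the dimension of the subgroups.

\begin{thm}\label{main}
Let $\Gamma\subset A(\Qb)$ be a subgroup of finite rank.
\begin{enumerate}
\item If $V\setminus\vo$ is finite, then $\Tan(V,\Gamma)$ is finite.
\item For any $V$, each compact subset of $\vo(\C)$ contains only finitely many points of $\Tan(V,\Gamma)$.
\item If $d\le2$, then $\Tan(V,0)\cap\vo$ is finite. In particular, Conjecture \ref{conj} holds for non-degenerate surfaces.
\end{enumerate}
\end{thm}

For smooth $V$, part (i) reads as follows:

\smallskip
{\it if each single coset is tangent to $V$ at only finitely many points, then all the algebraic subgroups together are tangent to $V$ at only finitely many points.}

\smallskip
The hypothesis of (i) holds for every curve which lies in no proper coset. It is also satisfied generically in every dimension.

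\begin{cor}\label{generic}
Embed $A$ in a projective space, and fix $1\le e<g$ and degrees $n_1,\dots,n_e\ge2g+1$. There is a non-empty Zariski open set of $e$-tuples of hypersurfaces of these degrees with the following property. Let $V$ be cut out on $A$ by such a tuple defined over $\Qb$, and let $\Gamma$ have finite rank. Then there is a finite set $F$ such that, for every algebraic subgroup $H$ and every $\gamma\in\Gamma$, the scheme $(V\setminus F)\cap(H+\gamma)$ is empty or smooth of pure dimension $d-\codim H$.
\end{cor}

We do not prove Conjecture \ref{conj} in general; the appendix describes what is missing. For $\Gamma$ of rank zero we use only refereed results. For positive rank we use in addition one theorem of \cite{OAI}, quoted as Theorem \ref{sequence}.

The proof treats $\lb$ as a coordinate. A sequence of pairs $(x,\lb)$ sweeps out a fixed subvariety of the product of $A$ and a Grassmannian. The complex limit $L$ of the $\lb$ then plays two roles: it is the kernel of the limiting polarization, and it is the parameter of the limiting polar variety. We deduce from Ax's theorem that $P(L)$ meets the leaves of $L$ discretely. This is the positivity needed to run the method of Habegger \cite{Hab} and K\"uhne \cite{Ku} with a moving variety. The resulting height bound is logarithmic in the complexity of the subgroup, and this suffices for the strategy of Pila and Zannier, in the form given in \cite{HP}. That a logarithmic dependence on the subgroup can be afforded was already exploited in \cite{ASZ}.

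Section \ref{prel} collects notation and known results. The geometry of polar varieties is in Section \ref{polar}, and Theorem \ref{height} is proved in Section \ref{funct}. In Section \ref{count} we count tangencies. Section \ref{concl} completes the proof of Theorem \ref{main}, and Section \ref{ci} deduces Corollary \ref{generic}.

\section{Preliminaries}\label{prel}

We fix a number field $K$ over which $A$, $\cL$, $V$ and all endomorphisms of $A$ are defined. All abelian subvarieties of the powers of $A$ are then defined over $K$. We write $\exp:\la\to A(\C)$ for the exponential, $\Lambda$ for its kernel and $\log$ for a local inverse. Constants implied by $\ll$ depend only on the fixed data.

\subsection{Subgroups and projectors}
The Riemann form of $\cL$ defines a norm on $\la$. For an abelian subvariety $B$, let $p_B$ be the orthogonal projector with kernel $\lb$. By the theory of norm endomorphisms \cite[\S5.3]{BL},
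\begin{equation}\label{denominator}
(\deg B)\,p_B\in\End(A).
\end{equation}
We use the same notation in the powers of $A$, with the product polarization.

Let $\Gr$ be the union of the Grassmannians of $\la$. A $K$-basis of the Lie algebra gives Pl\"ucker embeddings, a line bundle $\mathcal{O}(1)$ and a Weil height $h\ge0$ on $\Gr$.

\begin{lem}\label{kernel}
Fix $n$. If $\phi:A\to A^n$ is a homomorphism of operator norm at most $N$, with $N\ge1$, then $h(\ker d\phi)\le g\log N+O(1)$.
\end{lem}
\begin{proof}
In a fixed basis of ${\rm Hom}(A,A^n)$, the coordinates of $\phi$ are integers of size $\ll N$. So the matrix of $d\phi$ over $K$ has height at most $\log N+O(1)$. The Pl\"ucker coordinates of its kernel are, up to sign, minors of order at most $g$.
\end{proof}

\subsection{Basic relations of heights}
We identify ${\rm NS}(A)_\R$ with a space of hermitian forms on $\la$. The quadratic N\'eron--Tate height $\hh_\cM$ is linear in $\cM\in{\rm NS}(A)_\R$, and it is non-negative for ample $\cM$. Hence
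\begin{equation}\label{monotone}
\cM\le\cM'\ \text{as hermitian forms}\quad\Longrightarrow\quad\hh_\cM\le\hh_{\cM'}.
\end{equation}
The form $\|p_Bz\|^2$ is a rational class $\cM_B$, and $\hh_B$ is by definition $\hh_{\cM_B}$. It comes from an ample class on $A/B$, and it vanishes on $B+A_{\rm tors}$.

A sequence is \emph{generic} in an irreducible variety $X$ if it lies in $X$ and each proper closed subset contains only finitely many of its terms. By noetherianity, every sequence has a subsequence which is generic in some $X$. If $X$ is projective, a height attached to a big $\mathbb{Q}$-line bundle is bounded from below on a generic sequence, because a multiple of the bundle has a non-zero section. We also recall that the big cone is open, and that a nef real class with positive top self-intersection is big \cite[\S2.2]{Laz}.

\subsection{The complexity of a point}
To prove Theorem \ref{main} we may enlarge $\Gamma$ and $K$. So we fix $\boldsymbol\gamma=(\gamma_1,\dots,\gamma_r)\in A(K)^r$ and suppose that
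$$\Gamma=\Big\{y\in A(\Qb)\ :\ ny\in\sum_i\End(A)\gamma_i\ \text{ for some }n\ge1\Big\}.$$
For rank zero we take $r=0$, so that $\Gamma=A_{\rm tors}$.

\begin{D}
For $x\in A(\Qb)$, let $G_x+\zeta$ be the smallest torsion coset of $A^{r+1}$ containing $(x,\boldsymbol\gamma)$, with $\zeta$ a torsion point of least order. We set
$$\Delta(x)=\max\{\deg G_x,\ {\rm ord}\,\zeta\},$$
and we let $B_x$ be the identity component of $\{y\in A:(y,0)\in G_x\}$.
\end{D}

\begin{lem}\label{complexity}
There is $\kappa\ge1$ such that, for all $x\in A(\Qb)$:
\begin{enumerate}
\item $x\in B_x+\Gamma$, and $B_x\subset B$ whenever $x\in B+\Gamma$;
\item $h(\lb_x)\ll1+\log\Delta(x)$;
\item $\Delta(x)\ll\big([K(x):K](1+\hh(x))\big)^{\kappa}$.
\end{enumerate}
In particular, $x\in\Tan(V,\Gamma)$ if and only if $x\in P(\lb_x)$.
\end{lem}
\begin{proof}
Let $\phi:A\to A^{r+1}$ be the restriction of $(\deg G_x)p_{G_x}$ to the first factor. Then $\ker d\phi=\lb_x$, and Lemma \ref{kernel} gives (ii).

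The endomorphism $(\deg G_x)p_{G_x}$ sends $(x,\boldsymbol\gamma)$ to a torsion point, so $\phi(x)\in\Gamma^{r+1}$. For some $n\ge1$, the map $np_{B_x}$ is an endomorphism which factors through $\phi$. Thus $np_{B_x}(x)\in\Gamma$, while $nx-np_{B_x}(x)\in B_x$. Since $B_x$ is divisible, $x\in B_x+\Gamma$.

Now let $x\in B+\Gamma$. Then $nx-\psi(\boldsymbol\gamma)\in B$ for some $n\ge1$ and some homomorphism $\psi:A^r\to A$. So $G_x\subset\{(y,y'):ny-\psi(y')\in B\}$, whence $B_x\subset B$. This proves (i).

Part (iii) is \cite[Proposition 9.1]{HP}, which rests on estimates of Masser, applied to the point $(x,\boldsymbol\gamma)$. The last assertion follows from (i), because $P(\lb)\subset P(\lb_x)$ when $B_x\subset B$.
\end{proof}

\subsection{Functional transcendence and counting}

\begin{thm}[Ax \cite{Ax}]\label{ax}
Let $\Sigma$ be a connected complex manifold and let $(y,z):\Sigma\to\C^n\times\la$ be a holomorphic immersion. Let $B+a$ be the smallest coset containing $\exp z(\Sigma)$. Then the Zariski closure of the image of $(y,z,\exp z)$ has dimension at least $\dim\Sigma+\dim B$.
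\end{thm}

The usual statement is ${\rm trdeg}_\C\,\C(z,\exp z)\ge{\rm rk}\,dz+\dim B$. To obtain the form above, choose $\dim\Sigma-{\rm rk}\,dz$ coordinates of $y$ whose differentials are generically independent modulo those of $z$. They are algebraically independent over $\C(z,\exp z)$.

\begin{thm}[Habegger--Pila {\cite[Corollary 7.2]{HP}}]\label{hp}
Let $Z\subset\R^m\times\R^n$ be definable in $\R_{\rm an}$ and let $\eta>0$. There is $c>0$ with the following property. Suppose that, for some $N\ge1$, more than $cN^\eta$ points $z$ satisfy $(y,z)\in Z$ for some $y\in\mathbb{Q}^m$ of multiplicative height at most $N$. Then there is a real analytic path $(y(t),z(t))$ in $Z$, for $0<t<1$, with $y$ semi-algebraic and $z$ non-constant.
\end{thm}

\section{The polar varieties}\label{polar}

In this section $V$ may be any irreducible complex subvariety of $A$. For every linear subspace $L\subset\la$ we put
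$$P(L)=\{x\in\sm:T_xV+L\neq\la\}.$$
The pairs $(x,L)$ with $x\in P(L)$ form a Zariski closed subset of $\sm\times\Gr$. The next proposition turns a tangency along an analytic arc into a tangency with a coset. It serves both for the height bound and for the counting.

\begin{propo}\label{key}
Let $D\subset\C$ be a disc with coordinate $t$, centred at $0$. Let $z:D\to\la$ and $p:D\to{\rm Hom}_\C(\la,\C^n)$ be holomorphic, with $z$ non-constant and $p$ of constant rank. Assume that:
\begin{enumerate}
\item the entries of $p(t)$ and of $v(t)=p(t)z(t)$ are algebraic over $\C(t)$;
\item $\exp z(t)\in P(\ker p(t))$ for all $t\in D$.
\end{enumerate}
Then $\exp z(D)$ does not meet $\vo$.
\end{propo}

\begin{proof}
Put $x(t)=\exp z(t)$ and $y(t)=(t,p(t),v(t))$. Let $F$, $Y$ and $X$ be the Zariski closures of the images of $x$, $y$ and $(y,x)$. They are irreducible, $\dim F\ge1$, and $Y$ is a curve by (i). We regard $p$ and $v$ as functions on $Y$. Let $B+x(0)$ be the smallest coset containing $F$. Then $z(D)\subset z(0)+\lb$.

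Choose a dense Zariski open set $X_0\subset X$ at whose points $(y,x)$ the following hold: $Y$ is smooth at $y$, the map $X\to Y$ is smooth, $x\in\sm$, and the ranks of $p$ on $\la$, on $\lb$ and on the tangent space $T_xX_y$ of the fibre take their generic values. Call the last two ranks $\rho$ and $\rho'$. Since $T_xX_y\subset\lb$, we have $\rho'\le\rho$. The condition $x\in P(\ker p)$ is closed on $X_0$ and holds on a dense subset, so it holds on all of $X_0$.

We claim that $\rho'=\rho$. The arc $(y(t),x(t))$ is Zariski dense in $X$, so it passes through $X_0$ at some $t_0$. Take the branch of $\log$ with $\log x(t_0)=z(t_0)$. Near this point, the map
$$X\longrightarrow Y\times\C^n,\qquad(y,x)\longmapsto(y,\ p\log x-v)$$
has constant rank $1+\rho'$. It is therefore a submersion onto a manifold of dimension $1+\rho'$. This manifold contains the smooth arc $\{(y(t),0)\}$, for $t$ near $t_0$. Let $\Sigma$ be the component of the preimage of this arc which passes through $(y(t_0),x(t_0))$. It is a manifold of dimension $\dim X-\rho'$, and $p\log x=v$ on it.

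The projection of $\Sigma$ to $A$ contains $x(t)$ for $t$ near $t_0$, so it is Zariski dense in $F$. On $\Sigma$, the triple $(y,\log x,x)$ lies in the constructible set
$$\{(y,z,x)\ :\ (y,x)\in X_0,\ \ z\in z(0)+\lb,\ \ pz=v\},$$
whose dimension is at most $\dim X+\dim B-\rho$. Theorem \ref{ax} gives
$$\dim X+\dim B-\rho\ \ge\ (\dim X-\rho')+\dim B.$$
Hence $\rho'\ge\rho$, and the claim follows.

Consequently, at every point of $X_0$,
$$\lb\ \subset\ T_xX_y+\ker p\ \subset\ T_xV+\ker p\ \ne\ \la,$$
so $x\in P(\lb)$. The image of $X_0$ is dense in $F$, hence $F\cap\sm\subset P(\lb)$. As $F\subset B+x(0)$, every irreducible curve of $F$ which meets $\sm$ is tangential. Such a curve passes through each $x(t)$.
\end{proof}

\begin{lem}\label{leaf}
Let $p$ be a linear map on $\la$ with kernel $L$, and let $u\in\vo\cap P(L)$.
\begin{enumerate}
\item The point $u$ is isolated in $\{x\in P(L):p\log x=p\log u\}$.
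\item Let $W$ be an abelian subvariety. Let $F\subset V\cap(u+W)$ be irreducible of positive dimension, with $u\in F$ and $F\cap\sm\subset P(L)$. Then $\dim F<\dim p(\lw)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise this analytic set contains a non-constant holomorphic disc through $u$. This contradicts Proposition \ref{key}, applied with $p$ and $v$ constant.

(ii) By (i), the map $p\log$ is finite on a neighbourhood of $u$ in $F$. So $p$ is injective on $T_xF$ for some smooth point $x$ of $F$, and hence for all $x$ in a dense Zariski open set. This gives $\dim F\le\dim p(\lw)$. If equality holds, then $\lw\subset T_xF+L\subset T_xV+L\ne\la$ for general $x\in F$. Thus $F\cap\sm\subset P(\lw)$, and $u$ lies on a tangential curve, a contradiction.
\end{proof}

\begin{propo}\label{open}
The set $\vo$ is Zariski open in $V$. It is non-empty if and only if $V$ is non-degenerate.
\end{propo}
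\begin{proof}
On the variety of pairs $(x,L)$ with $x\in P(L)$, consider the locally defined holomorphic map $(x,L)\mapsto(L,\ \log x\bmod L)$. The points which are not isolated in their fibre form a closed analytic subset of $\sm\times\Gr$, definable in $\R_{\rm an}$. By Lemma \ref{leaf}(i), its projection to $\sm$ avoids $\vo$. The projection also contains the points of $\sm$ on any tangential curve, as one sees by taking $L=\lb$. So it equals $\sm\setminus\vo$. It is closed and analytic because $\Gr$ is compact. A definable closed analytic subset of an algebraic variety is algebraic \cite{PS}, and the first assertion follows.

For an abelian subvariety $B$, let $Z_B$ be the closed subset of $P(\lb)$ where the fibres of $P(\lb)\to A/B$ have positive dimension. Then $\sm\setminus\vo$ is the countable union of the $Z_B$. So $\vo$ is empty if and only if some $Z_B$ equals $\sm$. This equality means that $V\to A/B$ is neither dominant nor generically finite onto its image.
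\end{proof}

By its definition $\vo$ is stable under ${\rm Aut}(\C/K)$, when $V$ is defined over $K$.

\section{The functorial height bound}\label{funct}

\begin{proof}[Proof of Theorem \ref{height}]
Suppose that the theorem is false. Then there are abelian subvarieties $B_j$ and algebraic points $x_j\in\Omega\cap P(\lb_j)$ with
\begin{equation}\label{absurd}
\hh(x_j)>j\,\big(\hh_{B_j}(x_j)+h(\lb_j)+1\big).
\end{equation}
We pass to a subsequence so that:
\begin{itemize}
\item[-] $x_j\to x_\infty$ in $V(\C)$ and $\lb_j\to L$ in $\Gr(\C)$;
\item[-] the pairs $(x_j,\lb_j)$ are generic in an irreducible closed $X\subset V\times\Gr$.
\end{itemize}
Then $(x_\infty,L)\in X(\C)$. Moreover $x\in P(L')$ for every $(x,L')\in X$ with $x\in\sm$.

The projectors $p_{B_j}$ converge to the orthogonal projector $p$ with kernel $L$. So the classes $\cM_{B_j}$ converge to the class $\cM\in{\rm NS}(A)_\R$ with hermitian form $\|pz\|^2$.

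We show that $\cM+\mathcal{O}(1)$ is big on $X$. This class is nef. It is represented by the sum $\omega$ of the invariant form defined by $\|pz\|^2$ and of a K\"ahler form on $\Gr$. As $\omega$ is semipositive, it is enough to find one smooth point of $X$ at which $\omega|_X$ is positive definite. If $X\to\Gr$ is generically finite onto its image, a general point will do.

Assume then that all fibres of $X\to\Gr$ have positive dimension at each of their points. This excludes the last case of the theorem. Indeed, if $\codim B_j=1$, then $x_j$ is isolated in $P(\lb_j)$ by Lemma \ref{leaf}(ii) with $W=A$. So $\Omega$ is admissible, and there is a point
$$(u,L)\in X\qquad\text{with}\qquad u\in\vo.$$
For compact $\Omega$ we take $u=x_\infty$. If $V\setminus\vo$ is finite, we use that the fibre of $X$ above $L$ is infinite. By Lemma \ref{leaf}(i), the point $(u,L)$ is isolated in its fibre under the holomorphic map
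$$X\longrightarrow\la\times\Gr,\qquad(x,L')\longmapsto(p\log x,\ L'),$$
defined near $(u,L)$. This map is therefore finite near $(u,L)$, so it is immersive at some smooth point of $X$. At that point $\omega|_X$ is positive definite, as required.

Since the big cone is open, there are a rational $\varepsilon>0$ and a rational symmetric class $\cM'$ close to $\cM$ such that
$$\cM'-2\varepsilon\cL+\mathcal{O}(1)\ \text{ is big on }X,\qquad\cM'\le\cM+\tfrac{\varepsilon}{2}\cL.$$
The first property and genericity give
$$\hh_{\cM'}(x_j)-2\varepsilon\hh(x_j)+h(\lb_j)\ge-O(1).$$
The second gives $\cM'\le\cM_{B_j}+\varepsilon\cL$ for large $j$. By (\ref{monotone}),
$$\hh_{\cM'}(x_j)\le\hh_{B_j}(x_j)+\varepsilon\hh(x_j).$$
Hence $\varepsilon\hh(x_j)\le\hh_{B_j}(x_j)+h(\lb_j)+O(1)$, which contradicts (\ref{absurd}).
\end{proof}

\section{The number of tangencies}\label{count}

The estimate of this section needs no hypothesis on $V$.

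\begin{thm}\label{sparse}
For every $\eta>0$ and $N\ge1$, the number of $x\in\Tan(V,\Gamma)\cap\vo$ with $\Delta(x)\le N$ is $\ll_\eta N^\eta$. In particular, all $x\in\Tan(V,\Gamma)\cap\vo$ satisfy
$$[K(x):K]\ll_\eta\Delta(x)^\eta.$$
\end{thm}
\begin{proof}
A basis of $\Lambda$ gives real coordinates on $\la$ and on $\la^{r+1}$, and a bounded fundamental parallelepiped $\mathcal{F}\subset\la$. Fix a logarithm $w\in\la^r$ of $\boldsymbol\gamma$. For a complex linear endomorphism $q$ of $\la^{r+1}$, write $q_0(z)=q(z,0)$ for $z\in\la$. The set
$$Z=\big\{\big((q,v),z\big)\ :\ z\in\mathcal{F},\ \ v=q(z,w),\ \ \exp z\in\vo\cap P(\ker q_0)\big\}$$
is definable in $\R_{\rm an}$.

Let $x$ be one of the points to be counted, and let $z\in\mathcal{F}$ be its logarithm. Put $q=p_{G_x}$ and $v=q(z,w)$. Then $\ker q_0=\lb_x$, so $((q,v),z)\in Z$ by Lemma \ref{complexity}. The coordinates of $q$ and $v$ are bounded. Those of $q$ are rational with denominator dividing $\deg G_x$, by (\ref{denominator}). Next, $n(z,w)\in{\rm Lie}\,G_x+\Lambda^{r+1}$ for some $1\le n\le N$, so $n(\deg G_x)v\in\Lambda^{r+1}$. Thus $(q,v)$ is a rational point of height $\ll N^2$.

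Suppose that the asserted bound fails. Theorem \ref{hp} gives a real analytic path $((q(t),v(t)),z(t))$ in $Z$, with $(q,v)$ semi-algebraic and $z$ non-constant. Choose $t_0$ at which the rank of $q_0(t)$ is maximal. Write $q$, $v$ and $z$ in complex coordinates and extend them holomorphically to a small disc around $t_0$. On this disc $q_0(t)$ has constant rank and $\exp z(t)\in\sm$. By the identity theorem, the relations
$$\exp z(t)\in P(\ker q_0(t)),\qquad q_0(t)z(t)=v(t)-q(t)(0,w)$$
hold on the whole disc. The entries of $q_0(t)$ and of $v(t)-q(t)(0,w)$ are algebraic over $\C(t)$. Proposition \ref{key} yields $\exp z(t_0)\notin\vo$, contrary to the definition of $Z$.

For the last assertion, the conjugates of $x$ over $K$ lie in $\Tan(V,\Gamma)\cap\vo$ and have the same complexity as $x$.
\end{proof}

\section{The proof of Theorem \ref{main}: the conclusion}\label{concl}

We begin by reducing the theorem to a weak height bound. We then verify this bound for rank zero, and afterwards in general.

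\begin{lem}\label{reduction}
Let $S\subset\Tan(V,\Gamma)\cap\vo$. If $\hh(x)\ll\Delta(x)^{1/(2\kappa)}$ on $S$, then $S$ is finite. This applies in particular if $\hh(x)\ll1+h(\lb_x)$ on $S$.
\end{lem}
\begin{proof}
Theorem \ref{sparse} with $\eta=1/(4\kappa)$ and Lemma \ref{complexity}(iii) give $\Delta(x)\ll\Delta(x)^{3/4}$. So $\Delta$ is bounded on $S$, and $S$ is finite by Theorem \ref{sparse}. The second assertion follows from Lemma \ref{complexity}(ii).
\end{proof}

Parts (i) and (ii) of Theorem \ref{main} both amount to the finiteness of $\Tan(V,\Gamma)\cap\Omega$ for admissible $\Omega$.

\begin{propo}
Theorem \ref{main} holds for $\Gamma$ of rank zero.
\end{propo}
\begin{proof}
Let $x\in\Tan(V,\Gamma)$. By Lemma \ref{complexity}, $x\in P(\lb_x)$ and $\hh_{B_x}(x)=0$. If $x$ lies in an admissible $\Omega$, Theorem \ref{height} gives $\hh(x)\ll1+h(\lb_x)$. So Lemma \ref{reduction} proves (i) and (ii).

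Now let $d\le2$ and $x\in\vo$. Since $P(\la)$ is empty, either $\codim B_x=1$ or $\codim B_x\ge d$. In the first case, the last assertion of Theorem \ref{height} gives the same height bound.

In the second case we use \cite{Hab}. A subvariety $F\subset V\cap(B+a)$ is called anomalous if $\dim F>\max\{0,d-\codim B\}$. Habegger proves that the height is bounded on the points of $V$ which lie in an algebraic subgroup of codimension $\ge d$ and on no anomalous subvariety. Along an anomalous $F$ we have $\dim(T_yV\cap\lb)\ge\dim F>d-\codim B$, so $F\cap\sm\subset P(\lb)$. Hence $F$ does not meet $\vo$, and $\hh(x)\ll1$. Lemma \ref{reduction} gives (iii).
\end{proof}

For positive rank, $\hh_{B_x}(x)$ is no longer bounded. As in the work of Vojta, Faltings and R\'emond, we compare several points of very different heights. For an abelian variety $\mathbf{A}$, we give $\mathbf{A}(\Qb)\otimes\R$ the norm $|y|=\hh(y)^{1/2}$. A real homomorphism is an element of ${\rm Hom}\otimes\R$. It acts on these normed spaces and on the Lie algebras, and convergence of real homomorphisms implies convergence in operator norm.

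The next statement is the Auxiliary Sequence Theorem of \cite[\S2]{OAI}, in the case of equal factors and no bounded level, combined with the lemma on real homomorphisms which precedes it there. It is derived in \cite{OAI} from Dill's form of the Vojta--R\'emond inequality.

\begin{thm}[\cite{OAI}]\label{sequence}
Let $\mathbf{A}$ be an abelian variety, $W\ne0$ an abelian subvariety and $Y\subset\mathbf{A}$ an irreducible subvariety. Let $m\ge0$ and $s\ge1$. For $i\ge1$ and $1\le l\le s$, let $y_{il}\in Y(\Qb)$ and $H_{il}\ge1$ satisfy, as $i\to\infty$:
\begin{enumerate}
\item $H_{i1}\to\infty$, and $H_{il}/H_{i,l+1}\to0$ for $l<s$;
\item $\hh(y_{il})\ll H_{il}$, and $Y\cap(y_{il}+W)$ has dimension at most $m$ at $y_{il}$;
\item $\liminf\hh(\psi(y_{il}))/H_{il}>0$ for every homomorphism $\psi$ from $\mathbf{A}$ to an abelian variety with $\psi(W)\ne0$.
\end{enumerate}
Let $f$ be a real homomorphism on $\mathbf{A}^s$ whose kernel in the Lie algebra is a subspace of $\lw^s$ of codimension $>sm$ in $\lw^s$. Then
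$$\big|f\big(y_{i1}/\sqrt{H_{i1}},\dots,y_{is}/\sqrt{H_{is}}\big)\big|$$
does not tend to zero.
\end{thm}

This theorem concerns a fixed variety $Y$. To apply it to the polar varieties, we lift the Grassmannian to an auxiliary abelian variety.

\begin{propo}\label{rank}
Let $\Omega$ be admissible. For all abelian subvarieties $B$ and all $x\in\Omega\cap P(\lb)\cap(B+\Gamma)$, we have $\hh(x)\ll1+h(\lb)$.
\end{propo}
\begin{proof}
Otherwise there are such $B_j$ and $x_j$, with $\dim B_j$ constant, for which $H_j=\hh(x_j)$ satisfies
$$1+h(\lb_j)=o(H_j).$$
We pass to subsequences freely. Let $\mathbb{P}^M$ be the Pl\"ucker space containing the $\lb_j$. Choose an abelian variety $A'$ with a finite surjective morphism $\pi:A'\to\mathbb{P}^M$, and points $a_j\in\pi^{-1}(\lb_j)$. As $\pi^*\mathcal{O}(1)$ is ample, $\hh(a_j)=o(H_j)$. Put $\mathbf{A}=A\times A'$ and $y_j=(x_j,a_j)$.

Choose an abelian subvariety $W\subset A$ of least dimension such that $\hh_W(x_j)=o(H_j)$ along some subsequence, and keep this subsequence. Clearly $W\ne0$. We identify $W$ with $W\times0$.

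Let $\psi$ be a homomorphism on $\mathbf{A}$ with $\psi(W)\ne0$. Let $\psi_0$ be its restriction to $A$, and let $W'$ be the identity component of $W\cap\ker\psi_0$. By (\ref{monotone}), $\hh_{W'}\ll\hh_W+\hh\circ\psi_0$. Since $\hh(a_j)=o(H_j)$, the minimality of $W$ forces
\begin{equation}\label{nondeg}
\liminf\hh(\psi(y_j))/H_j>0.
\end{equation}

We may further assume that:
\begin{itemize}
\item[-] the $y_j$ are generic in an irreducible $Y\subset V\times A'$;
\item[-] $y_j\to(x_\infty,a_\infty)$ in $Y(\C)$, so that $p_{B_j}$ converges to a real endomorphism $p$ with kernel $L=\pi(a_\infty)$;
\item[-] $p_{B_j}(x_j)/\sqrt{H_j}$ converges to some $\xi$.
\end{itemize}
The last condition can be met because these vectors are bounded and lie in the finite-dimensional space $\Gamma\otimes\R$. It implies
\begin{equation}\label{direction}
p(x_j)/\sqrt{H_j}\longrightarrow\xi.
\end{equation}

Let $m$ be the dimension of the generic fibre of $Y\to(A/W)\times A'$ over its image. For large $j$, the fibre through $y_j$ has dimension $m$ at $y_j$. If $m=0$, the pull-back of an ample bundle is big on $Y$. Then $H_j\ll\hh_W(x_j)+\hh(a_j)+1=o(H_j)$, which is impossible. So $m\ge1$.

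The fibre through $(x_\infty,a_\infty)$ has a component $F\times\{a_\infty\}$ through this point with $\dim F\ge m$. We have $F\subset V\cap(x_\infty+W)$. Also $F\cap\sm\subset P(L)$, because the condition $x\in P(\pi(a))$ is closed in $\sm\times A'$ and holds at each $y_j$. Finally, $F$ meets $\vo$: either $x_\infty\in\Omega$, or $V\setminus\vo$ is finite. Lemma \ref{leaf}(ii) gives
$$\rho:=\dim p(\lw)\ \ge\ m+1.$$

Take $s=\rho+1$. For each $i$ choose indices $i\le j(i,1)<\dots<j(i,s)$ with $H_{j(i,l+1)}\ge iH_{j(i,l)}$, and put $y_{il}=y_{j(i,l)}$ and $H_{il}=H_{j(i,l)}$. In view of (\ref{nondeg}), these data satisfy (i), (ii) and (iii) of Theorem \ref{sequence}. Consider the real homomorphism
$$f\big((x_l,a_l)_{l\le s}\big)=\Big((p_Wx_l)_{l\le s},\ (a_l)_{l\le s},\ (px_l-px_{l+1})_{l<s}\Big).$$
Its kernel is $\{(z_l)\in\lw^s:pz_1=\dots=pz_s\}$, whose codimension in $\lw^s$ is
$$(s-1)\rho=\rho^2>(\rho+1)(\rho-1)\ge sm.$$
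On the vector $(y_{il}/\sqrt{H_{il}})_l$, the first two groups of coordinates of $f$ tend to zero, by the choice of $W$ and of the $a_j$. The third tends to zero by (\ref{direction}). This contradicts Theorem \ref{sequence}.
\end{proof}

For $x\in\Tan(V,\Gamma)\cap\Omega$, Lemma \ref{complexity} allows us to apply Proposition \ref{rank} with $B=B_x$. Lemma \ref{reduction} then completes the proof of Theorem \ref{main}.\qed

\section{General complete intersections}\label{ci}

Corollary \ref{generic} follows from Theorem \ref{main}(i) and the next proposition. A dimension count excludes tangential curves for one $B$ at a time. Over the countable field $\Qb$ this is not enough, so we also show that the union over all $B$ of the excluded sets is closed.

\begin{propo}
Let $A\subset\mathbb{P}^M$, let $1\le e<g$ and let $n_1,\dots,n_e\ge2g+1$. Let $S$ be the projective variety of $e$-tuples of hypersurfaces of these degrees. For $\sigma$ in a non-empty Zariski open subset of $S$, the subscheme $V_\sigma\subset A$ which they cut out is smooth, irreducible of codimension $e$, and has no tangential curve.
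\end{propo}
\begin{proof}
We work over $\C$. By Bertini's theorem, $V_\sigma$ is smooth and irreducible of codimension $e$ for $\sigma$ in a dense open set $S_0$. Let $Q\subset S\times A\times\Gr$ be the closed set of $(\sigma,x,L)$ such that $x\in V_\sigma$ and the differentials at $x$ of the $e$ equations have rank $<e$ on $L$. For $\sigma\in S_0$, this says that $x$ lies in the polar variety $P(L)$ of $V_\sigma$.

The points of $Q$ which are not isolated in their fibre under
$$(\sigma,x,L)\longmapsto(\sigma,L,\ \log x\bmod L)$$
form a closed analytic set. By Chow's theorem it is algebraic, so its projection $S_1$ to $S$ is Zariski closed. As in the proof of Proposition \ref{open}, a point $\sigma\in S_0$ lies in $S_1$ if and only if $V_\sigma$ has a tangential curve. It remains to prove that $S_1\ne S$.

Fix an abelian subvariety $B$, of dimension $b$. If $V_\sigma$ is tangent to a coset of $B$ along a curve, then this coset contains distinct points $x_0,\dots,x_g$ with $(\sigma,x_i,\lb)\in Q$ for all $i$. The $(g+1)$-tuples of points lying in a common coset of $B$ form a variety of dimension $g+gb$.

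Forms of degree at least $2g+1$ take arbitrary $1$-jets at $g+1$ distinct points. To prescribe the jet at one point and annihilate the other jets, multiply a linear form by the squares of $g$ linear forms, each vanishing at one of the other points but not at the given one. If necessary, raise the degree with a further linear form not vanishing at the given point.

The condition $(\sigma,x_i,\lb)\in Q$ depends only on the $1$-jets at $x_i$. It has codimension $e+(b-e+1)=b+1$ if $b\ge e$, and codimension $e\ge b+1$ if $b<e$. The $g+1$ conditions together thus have codimension at least
$$(g+1)(b+1)>g+gb.$$
So, for each $B$, the $\sigma\in S_0$ in question lie in a proper closed subset of $S$. There are only countably many $B$, hence $S_0(\C)\not\subset S_1$. The open set $S_0\setminus S_1$ has the required property.
\end{proof}

\section{Appendix: What remains of the conjecture}

If $\codim H>d$, every point of $\sm\cap H$ is a tangency. So Conjecture \ref{conj} contains the Zilber--Pink Conjecture stated in the introduction. For non-degenerate $V$, it would follow from a height bound much weaker than the logarithmic one proved above.

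\begin{propo}
Let $V$ be non-degenerate. If $\hh(x)\ll\Delta(x)^{1/(2\kappa)}$ on $\Tan(V,0)\cap\vo$, then Conjecture \ref{conj} holds for $V$.
\end{propo}
\begin{proof}
The set $\Tan(V,0)\cap\vo$ is finite by Lemma \ref{reduction}, and $\vo$ is open and dense by Proposition \ref{open}.
\end{proof}

By Theorem \ref{main}(ii), an infinite sequence of distinct points of $\Tan(V,0)\cap\vo$ would have to approach $V\setminus\vo$ together with all its conjugates over $K$. Our method does not exclude this.

We end with an example of what the full conjecture contains. Let $E$ be an elliptic curve and let $C,C'\subset E^2$ be smooth curves of genus at least two. For $i=1,2$, let $\phi_i:E^2\to E$ be a non-zero homomorphism and let $y_i$ be a critical point of $\phi_i|_{C'}$. Suppose that
$$x=(\phi_1(y_1),\phi_2(y_2))\in C.$$
Then $C\times C'\times C'\subset E^6$ is tangent at $(x,y_1,y_2)$ to the graph of $\phi_1\times\phi_2$. So Conjecture \ref{conj} predicts that such triples are not dense. The points $x$ have bounded degree, but their fields vary with the $\phi_i$. This is a problem of Mordell type over a varying number field, and we do not know how to treat it.

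\end{document}
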